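\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Resampling-based confidence regions\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the main theorem of Arlot, Blanchard and
Roquain on resampling-based confidence regions for the mean of a Gaussian, or
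symmetric and bounded, random vector. The error of the empirical mean is
joined to its resampled version by a path of weights, along which we integrate
by parts. The path is a quarter circle for Gaussian data and a sequence of
sign changes for symmetric data. No concentration theorem is used, and no
preliminary comparison of expectations is needed. All four inequalities are
obtained with their stated constants, including the two constants of the
bounded case, which a direct use of McDiarmid's inequality does not give.
\end{abstract}

\section{Introduction}

Let $\bY=(\bY^1,\dots,\bY^n)$ consist of $n\ge2$ i.i.d.\ random vectors of
$\R^K$, with mean $\mu$ and empirical mean $\ol{\bY}$. The dimension $K$ and
the dependence between coordinates are arbitrary. Given a function
$\phi:\R^K\to\R$, a confidence region for $\mu$ is obtained by bounding
$\phi(\ol{\bY}-\mu)$ in terms of the data. Arlot, Blanchard and Roquain
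\cite[Theorem~2.1]{ABR07} do so with the resampled quantity
\[
R:=\E\Big[\phi\Big(\frac1n\sum_{i=1}^n(W_i-\ol W)\bY^i\Big)\,\Big|\,\bY\Big],
\]
where the $W_i$ are exchangeable random weights with average $\ol W$. Their
theorem bounds the difference between $\phi(\ol{\bY}-\mu)$ and an explicit
multiple of $R$, for every $n$ and $K$.

Their proof first compares the expectations of the two quantities, following
Fromont \cite{Fro04}, and then controls the deviations from these
expectations. The second step rests on the Gaussian concentration theorem of
Cirel'son, Ibragimov and Sudakov \cite{CIS76}, classically proved by
stochastic calculus, and on McDiarmid's inequality \cite{McD89}. The journal
version \cite{ABR10} keeps the statement and this scheme, and we know of no
other proof.

Here we work with the difference itself. Both quantities are values of $\phi$
at weighted sums of the centered data, so it is enough to move one weight
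vector to the other.
\begin{enumerate}
\item For Gaussian data we rotate. The constant weights and the centered
  resampling weights are orthogonal, so a quarter circle joins their
  directions.
\item For symmetric data we change the signs of the weights one at a time.
  Each increment is then an odd function of one observation.
\end{enumerate}
In both cases the increments can be integrated by parts. Apart from calculus
and elementary inequalities, the only fact we take for granted is the Gaussian
integration by parts formula \eqref{eq:ibp}.

The rotation is that of Maurey and Pisier \cite[Theorem~2.2]{Pis86}, with the
resampled mean in the role of their independent copy. Deducing tail bounds
from integration by parts is a known technique: see
\cite{BGH01,NV09,EV10,Hou24} in the Gaussian setting. Our discrete inequality
\eqref{eq:sbp} is a form of Chatterjee's exchangeable pairs argument
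\cite{Cha07}. From \cite{ABR07} we keep the computation of the covariance of
the weights and the Jensen step that opens the proof of
Proposition~\ref{prop:sym}(i). What is added here is the use of these tools
along a path of weights, and the pairing argument for
Proposition~\ref{prop:sym}(ii). Two recent related works prove different
statements: Maillard and Saumard \cite{MS26} obtain Bernstein-type regions
from a self-bounding property of $R$, and Zinovev \cite{Zin26} studies the
quantile method of \cite{ABR07}.

We follow the notation of \cite{ABR07}, with a few additions.
\begin{itemize}
\item $\bX$ is the $K\times n$ matrix with columns $\bY^i-\mu$. Their
  covariance matrix is $\Sigma$, and $\sigma=(\Sigma_{kk}^{1/2})_{k\le K}$.
\item $w=(W_i-\ol W)_{i\le n}$, $\one=(1,\dots,1)$, and $\E_W$ integrates over
  $W$ only. Products and absolute values of vectors are taken coordinatewise.
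\item $\gamma$ is the standard Gaussian density and
  $\ol\Phi(t)=\int_t^\infty\gamma$.
\end{itemize}
Throughout, $p\in[1,\infty]$ is fixed and $\phi$ is subadditive,
positive-homogeneous and such that $|\phi|\le\norm{\cdot}_p$. It is therefore
convex and $1$-Lipschitz for $\norm{\cdot}_p$. As $\sum_iw_i=0$, we have
\[
\phi(\ol{\bY}-\mu)=\frac1n\,\phi(\bX\one),\qquad R=\frac1n\,\E_W\phi(\bX w).
\]
The possible assumptions on the data are:
\begin{itemize}
\item (GA): the $\bY^i$ are Gaussian;
\item (SA): $\bY^i-\mu$ and $\mu-\bY^i$ have the same law;
\item (BA)$(p,M)$: $\norm{\bY^i-\mu}_p\le M$ almost surely.
\end{itemize}
We take $\sigma\ne0$ in (GA) and $M>0$ in (BA), since otherwise both sides of
the strict inequalities below vanish.

Section~2 states the theorem and three propositions from which it follows.
Section~3 contains all the proofs.

\section{Confidence region using integration by parts}

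A \emph{resampling weight vector} is an exchangeable, square-integrable random
vector $W\in\R^n$, independent of $\bY$, with $\E|w_1|>0$. Its constants are
\[
A_W=\E|w_1|,\qquad B_W=\frac{\E\norm{w}_2}{\sqrt n},\qquad
C_W=\Big(\frac n{n-1}\,\E w_1^2\Big)^{1/2}.
\]
We call $W$ \emph{two-valued} if there are $a>0$ and $x_0\in\R$ with
$|W_i-x_0|=a$ almost surely for all $i$. In that case
$D_W=a+\E|\ol W-x_0|$.

\begin{theorem}[{\cite[Theorem~2.1]{ABR07}}]\label{th:main}
Let $W$ be a resampling weight vector and $\alpha\in(0,1)$. Each of the
following inequalities holds with probability at least $1-\alpha$.
\begin{enumerate}
\item Under (GA),
\begin{align}
\phi(\ol{\bY}-\mu)&<\frac R{B_W}+\norm\sigma_p\,\ol\Phi^{-1}(\alpha/2)
 \Big[\frac{C_W}{nB_W}+\frac1{\sqrt n}\Big],\label{eq:gup}\\
\phi(\ol{\bY}-\mu)&>\frac R{B_W}-\norm\sigma_p\,\ol\Phi^{-1}(\alpha/2)
 \Big[\frac{C_W}{nB_W}+\frac1{\sqrt n}\Big].\label{eq:glow}
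\end{align}
\item Under (SA) and (BA)$(p,M)$,
\begin{equation}\label{eq:bup}
\phi(\ol{\bY}-\mu)<\frac R{A_W}+\frac{2M}{\sqrt n}\sqrt{\log(1/\alpha)},
\end{equation}
and, if $W$ is two-valued,
\begin{equation}\label{eq:blow}
\phi(\ol{\bY}-\mu)>\frac R{D_W}
 -\frac M{\sqrt n}\sqrt{1+\frac{A_W^2}{D_W^2}}\sqrt{2\log(1/\alpha)}.
\end{equation}
\end{enumerate}
\end{theorem}

The next two subsections treat the two parts. We abbreviate
\[
c=\frac{C_W}{\sqrt n\,B_W},\qquad r=\frac{A_W}{D_W}.
\]

\subsection{Comparison along a rotation}

By a \emph{test function} we mean a bounded nondecreasing $C^1$ function on
$\R$ with bounded derivative.

\begin{proposition}\label{prop:gauss}
Assume (GA). Let $H=\sqrt n\,\big(\phi(\ol{\bY}-\mu)-R/B_W\big)$ and
$V=(1+c)\norm\sigma_p^2$. Then
\begin{equation}\label{eq:stein}
\E[Hg(H)]\le V\,\E[g'(H)]\qquad\text{for every test function }g.
\end{equation}
\end{proposition}

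One choice of $g$ turns this into a tail bound. It comes from the solution of
Stein's equation for a half-line \cite{Ste86}; see \cite{EV10} for related
bounds.

\begin{proposition}\label{prop:tail}
Let $H$ be an integrable random variable satisfying \eqref{eq:stein} with
$V>0$. For $t>0$, both $\Proba(H\ge t\sqrt V)$ and $\Proba(H\le-t\sqrt V)$ are
at most $2\ol\Phi(t)$.
\end{proposition}

\begin{remark}
The bracket in \eqref{eq:gup} and \eqref{eq:glow} equals $(1+c)/\sqrt n$. The
two propositions give the smaller value $\sqrt{1+c}/\sqrt n$.
\end{remark}

\subsection{Comparison along sign changes}

\begin{proposition}\label{prop:sym}
Assume (SA) and (BA)$(p,M)$, and let $\lambda>0$.
\begin{itemize}
\item[(i)] The variable $S_+=\frac nM\big(\phi(\ol{\bY}-\mu)-R/A_W\big)$
  satisfies $\log\E e^{\lambda S_+}\le n\lambda^2$.
\item[(ii)] If $W$ is two-valued, then
  $S_-=\frac nM\big(R/D_W-\phi(\ol{\bY}-\mu)\big)$ satisfies
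  $\log\E e^{\lambda S_-}\le n(1+r^2)\lambda^2/2$.
\end{itemize}
\end{proposition}

\begin{remark}
\begin{enumerate}
\item In \cite{ABR07}, part~2 of the theorem is deduced from McDiarmid's
  inequality. Changing one observation moves $S_+$ by at most $4$ and $S_-$ by
  at most $2(1+r)$. That inequality therefore gives $2\sqrt2$ instead of $2$
  in \eqref{eq:bup}, and $1+r$ instead of $\sqrt{1+r^2}$ in \eqref{eq:blow}.
  The version stated in \cite[Proposition~2.6(i)]{ABR10}, with deviation
  $M\sqrt{\log(1/\alpha)/n}$, lacks a factor $\sqrt2$. Indeed, for $K=M=1$,
  $\phi(x)=x$, Rademacher data and $\alpha=e^{-4}<0.019$, its failure
  probability tends to $\ol\Phi(2)>0.022$. Proposition~\ref{prop:sym} shows
  that the constants of the theorem are nevertheless correct.
\item The proof of (ii) is the longest one below. Its first two steps already
  give \eqref{eq:blow} with the factor $\sqrt{1+r}$, which improves on
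  McDiarmid's $1+r$. The third step serves only to reach $\sqrt{1+r^2}$.
\end{enumerate}
\end{remark}

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Recall that if $Z\sim\mathcal N(0,\Sigma)$, $b\in\R^K$, and $\Psi$ is $C^1$
with bounded gradient, then
\begin{equation}\label{eq:ibp}
\E[\scal bZ\Psi(Z)]=\E\scal{\Sigma b}{\nabla\Psi(Z)}.
\end{equation}

Put $e=\one/\sqrt n$ and $u=w/\norm w_2$. These are orthogonal unit vectors.
Let $\Et$ integrate over $W$ with the density $\norm w_2/\E\norm w_2$, which
gives no mass to $\{w=0\}$. By homogeneity,
\begin{equation}\label{eq:H}
H=H(\bX)=\Et\big[\phi(\bX e)-\phi(\bX u)\big].
\end{equation}
We prove \eqref{eq:stein} for \eqref{eq:H} using only that $\phi$ is
$1$-Lipschitz. Mollifying $\phi$ preserves this property and approximates $H$
uniformly, so we may assume $\phi$ smooth.

Exchangeability and $\scal we=0$ force $\E[ww^\top]=C_W^2(I-ee^\top)$. For
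$z\in\R^n$, let $z^\perp=z-\scal zee$. The Cauchy--Schwarz inequality gives
$\Et|\scal uz|=\E|\scal wz|/\E\norm w_2\le c\norm{z^\perp}_2$. Hence, for all
$y\in\R^K$,
\begin{equation}\label{eq:lip}
|H(\bX+yz^\top)-H(\bX)|\le\norm y_p\big(|\scal ze|+c\norm{z^\perp}_2\big).
\end{equation}

Now fix $u$, and set $u_\theta=e\cos\theta+u\sin\theta$ and
$z_\theta=e\sin\theta-u\cos\theta$. Then
\[
\phi(\bX e)-\phi(\bX u)
=\int_0^{\pi/2}\scal{\nabla\phi(\bX u_\theta)}{\bX z_\theta}\,d\theta .
\]
The vector $Z=\bX z_\theta\sim\mathcal N(0,\Sigma)$ is independent of
$\bX^\circ=\bX-Zz_\theta^\top$. Since $u_\theta\perp z_\theta$, the vector
$b=\nabla\phi(\bX u_\theta)$ is a function of $\bX^\circ$. It lies in the unit
ball of the norm dual to $\norm\cdot_p$, and
$|\Sigma_{kl}|\le\sigma_k\sigma_l$, so $\norm{\Sigma b}_p\le\norm\sigma_p^2$.
Apply \eqref{eq:ibp} given $\bX^\circ$, with
$\Psi(Z)=g(H(\bX^\circ+Zz_\theta^\top))$. By \eqref{eq:lip},
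\[
\E\big[\scal{\nabla\phi(\bX u_\theta)}{\bX z_\theta}\,g(H)\big]
\le\norm\sigma_p^2\,(\sin\theta+c\cos\theta)\,\E[g'(H)].
\]
Integrating over $\theta$, and then over $u$, yields \eqref{eq:stein}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Using $-g(-x)$ in \eqref{eq:stein} shows that $-H$ satisfies it too. So we
consider the upper tail, and scale to $V=1$. The function
\[
m(x)=\frac{\ol\Phi(-x)}{\gamma(x)}=\int_0^\infty e^{xs-s^2/2}\,ds
\]
is increasing and log-convex, and $m'(x)=1+xm(x)$. Take $g(x)=m(\min(x,t))$,
with $g'=m'\one_{(-\infty,t)}$. Inequality \eqref{eq:stein} extends to this
$g$, as one sees by approximating $g'$ from below by nonnegative continuous
functions. The quantity $g'(x)-xg(x)$ equals $1$ for $x<t$ and is at most
$-tm(t)$ for $x\ge t$. Its mean at $H$ is nonnegative, so
\[
\Proba(H\ge t)\le\frac1{1+tm(t)}
=\frac{\gamma(t)}{\gamma(t)+t\ol\Phi(-t)}
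\le\frac{2\gamma(t)}{2\gamma(0)+t}.
\]
The last step holds because $\gamma(t)+t\ol\Phi(-t)$ has derivative
$\ol\Phi(-t)\ge1/2$ on $[0,\infty)$. The right-hand side is at most
$2\ol\Phi(t)$, since log-convexity gives
\[
\frac{\gamma(t)}{\ol\Phi(t)}-t=\frac{m'(-t)}{m(-t)}
\le\frac{m'(0)}{m(0)}=2\gamma(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
By (SA), multiplying the columns of $\bX$ by independent uniform signs
$\eps_1,\dots,\eps_n$ leaves its law unchanged. We do so, and then condition
on $\bX$. The function $f(y)=\phi(\bX y)/M$ on $\R^n$ is convex,
positive-homogeneous and $1$-Lipschitz for $\norm\cdot_1$, and our variables
become
\[
S_+=f(\eps)-\E_Wf(w\eps)/A_W,\qquad S_-=\E_Wf(w\eps)/D_W-f(\eps).
\]

For a function $H$ on $\{-1,1\}^n$, write
$\partial_iH=\frac12(H|_{\eps_i=1}-H|_{\eps_i=-1})$, and let $\E_\lambda$ be
the expectation under the law proportional to $e^{\lambda H}$. Under this law,
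the mean of $\eps_i$ given the other signs is $\tanh(\lambda\partial_iH)$.
Thus, if $H\le\sum_i\eps_ih_i$ and $h_i$ does not depend on $\eps_i$, then
\begin{equation}\label{eq:sbp}
\frac d{d\lambda}\log\E e^{\lambda H}=\E_\lambda H
\le\sum_{i=1}^n\E_\lambda\big[h_i\tanh(\lambda\partial_iH)\big].
\end{equation}
To produce such sums, take $y\in\R^n$ and replace its coordinates by their
absolute values one at a time. The $i$-th increment of $f(y\eps)$ is odd in
$\eps_i$ and at most $|y_i|-y_i$ in absolute value. Hence
\begin{equation}\label{eq:tele}
f(|y|\eps)-f(y\eps)=\sum_{i=1}^n(|y_i|-y_i)\,\eps_i\,b_i(y,\eps),
\qquad|b_i|\le1,
\end{equation}
where $b_i(y,\eps)$ involves only the signs $\eps_j$ with $j\ne i$ and
$y_j\ne0$.

\medskip\noindent
(i). Jensen's inequality gives $A_Wf(\eps)\le\E_Wf(|w|\eps)$, so
\[
S_+\le H:=\E_W\big[f(|w|\eps)-f(w\eps)\big]/A_W .
\]
By \eqref{eq:tele}, $H=\sum_i\eps_ih_i$ with
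$|h_i|\le\E(|w_i|-w_i)/A_W=1$, because $\E w_i=0$. Also $|\partial_iH|\le2$.
The right-hand side of \eqref{eq:sbp} is therefore at most $2n\lambda$, and
(i) follows by integration.

\medskip\noindent
(ii). \emph{Step 1: pairing the weights.}
Let $x_0+\eta a$, with $\eta=\pm1$, be the less frequent of the two possible
values of the $W_i$ (take $\eta=1$ in case of a tie). Let $J$ be the set of
the $N\le n/2$ indices where it occurs. Draw an $N$-subset $J'$ of the
complement of $J$ uniformly, and put
\[
v=\eta(\one_J-\one_{J'}),\qquad\rho=a+|\ol W-x_0|=2a(n-N)/n .
\]
The vector $w$ equals $\eta\rho$ on $J$ and $-\eta\rho N/(n-N)$ elsewhere.
Thus $w=\rho\,\E[v|W]$ and $\norm w_1=\rho\norm v_1$. Let $\Et$ now integrate
over $(W,J')$ with the density $\rho/D_W$. Then $\Et|v_i|=r$, so $r\le1$, and
by Jensen's inequality
\[
S_-\le H:=\Et f(v\eps)-f(\eps).
\]
Since $W$ is exchangeable and $\rho$ depends only on $N$, the law of $v$ given
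$N$ under $\Et$ can be generated as follows. Choose $N$ disjoint pairs of
indices uniformly, put $(1,-1)$ or $(-1,1)$ on each pair by independent fair
coins, and put $0$ elsewhere. In particular $v$ and $-v$ have the same law.

\smallskip
\emph{Step 2: decomposing $H$.}
Fix a subgradient $\xi(y)\in[-1,1]^n$ of $f$ at each point $y$. Then
\[
f(|v|\eps)-f(\eps)\le-\sum_{i:\,v_i=0}\eps_i\,\xi_i(|v|\eps).
\]
Subtracting \eqref{eq:tele} with $y=v$ gives
\[
f(v\eps)-f(\eps)\le\sum_{i=1}^n(1-v_i)\,\eps_i\,b'_i(v,\eps),
\qquad|b'_i|\le1,
\]
where again $b'_i$ involves only the $\eps_j$ with $j\ne i$ and $v_j\ne0$. So
\eqref{eq:sbp} applies with $h_i=\Et[(1-v_i)b'_i]$, and by the symmetry of $v$,
\begin{equation}\label{eq:h}
|h_i|\le1,\qquad|\partial_jh_i|\le\Et\big[(1-v_i)|v_j|\big]=r,
\qquad|\partial_iH|\le1+r.
\end{equation}
Each term of \eqref{eq:sbp} is thus at most $\lambda(1+r)$. It remains to
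improve this to $\lambda(1+r^2)$.

\smallskip
\emph{Step 3: averaging over the sign of the partner.}
Fix $i$, and write $h=h_i=s|h|$ with $s=\pm1$. An index $j\ne i$ is paired
with $i$ with probability $r/(n-1)$. Hence
\[
\partial_iH=-\partial_if+\frac r{n-1}\sum_{j\ne i}d_j,\qquad
d_j=\partial_i\,\Et\big[f(v\eps)\,\big|\,i\text{ is paired with }j\big].
\]
We have $|d_j|\le1$. Moreover $d_j$ is odd in $\eps_j$, because the
conditional expectation is unchanged when $\eps_i$ and $\eps_j$ are both
reversed.

Put $\tau=\tanh(\lambda(1+r))$. On $[-1,1]$, the function
$x\mapsto\tanh(\lambda(1+rx))$ is nonnegative and concave. It lies below its
tangent at $1$, which is $T(x)=\tau-\lambda r(1-\tau^2)(1-x)$. So
$0\le T\le\tau$ on $[-1,1]$ and, as $|\partial_if|\le1$ and $T$ is affine,
\[
h\tanh(\lambda\partial_iH)\le\frac1{n-1}\sum_{j\ne i}|h|\,T(sd_j).
\]
Fix $j$, and let $Q$ be the conditional mean of $|h|\,T(sd_j)$ under
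$\E_\lambda$, given all signs but $\eps_j$. It suffices to show that
$Q\le\lambda(1+r^2)$. By \eqref{eq:h}, the conditional mean of $\eps_j$ lies
in $[-\tau,\tau]$, and $h=\beta_0+\beta_1\eps_j$ with
$|\beta_0|+|\beta_1|\le1$ and $|\beta_1|\le r$. The expansion
$\lambda(1+r)=\tau+\tau^3/3+\tau^5/5+\cdots$ also shows that
\[
\tau/\lambda\le(1+r)(1-\tau^2/3).
\]

If $|\beta_0|>|\beta_1|$, then $s$ does not depend on $\eps_j$. So $sd_j$ has
conditional mean at most $\tau$, and $Q\le T(\tau)$. Therefore
\[
\frac Q\lambda\le1-\frac{\tau^2}3+r\tau\Big(1+\frac{2\tau}3-\tau^2\Big)
\le1-\frac{\tau^2}3+\frac{10}9r\tau\le1+r^2,
\]
where the last step uses $\frac{10}9r\tau\le r^2+\frac{25}{81}\tau^2$.

If $|\beta_0|\le|\beta_1|$, then $|h|=|\beta_1|\pm\beta_0\eps_j$ has
conditional mean at most $|\beta_1|+(1-|\beta_1|)\tau$, so
$Q\le\tau\big(r+(1-r)\tau\big)$. Using $x-1\le x^2/4$ and
$(1-r)(1+r)^2\le32/27$, we find
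\[
(1+r)\big(r+(1-r)\tau\big)=1+r^2+(1-r)\big((1+r)\tau-1\big)
\le1+r^2+\frac{\tau^2}3 .
\]
Thus $Q/\lambda\le(1-\tau^2/3)(1+r^2+\tau^2/3)\le1+r^2$ here as well.
Integrating \eqref{eq:sbp} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For part~1, combine Propositions \ref{prop:gauss} and \ref{prop:tail} with
$t=\ol\Phi^{-1}(\alpha/2)>0$, and use $\sqrt{1+c}\le1+c$. For part~2, Markov's
inequality and Proposition~\ref{prop:sym}, optimized over $\lambda$, give for
$t>0$
\[
\Proba(S_+\ge t)\le e^{-t^2/(4n)},\qquad
\Proba(S_-\ge t)\le e^{-t^2/(2n(1+r^2))}.
\]
Setting each right-hand side equal to $\alpha$ yields \eqref{eq:bup} and
\eqref{eq:blow}.
\end{proof}

\end{document}
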